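\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title[A short proof of endpoint failure]
{A short proof that multilinear rough singular integrals can fail the weak endpoint estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Honz\'ik showed that an $m$-linear homogeneous singular integral on
$\R^n$ with a bounded mean-zero angular function need not be of weak
type when two of the input exponents equal one. We give a short,
self-contained proof, in which one construction covers all $m\ge2$,
all $n\ge1$ and all values of the other exponents. The kernel comes
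from an explicit union of intervals centered at fractions whose
denominators have no large prime factor.
\end{abstract}
\maketitle

\section{Introduction}

A function $\Omega$ on $\mathbb S^{n-1}$ with vanishing integral
determines a linear singular integral operator, namely principal value
convolution with $\Omega(y/|y|)|y|^{-n}$. The basic estimates for this
operator require no smoothness. For $\Omega\in L\log L$, it is bounded
on $L^p(\R^n)$, $1<p<\infty$, by a theorem of Calder\'on and Zygmund
\cite{CZ}. It is also of weak type $(1,1)$, as Seeger \cite{Se} proved
after the planar results of Hofmann \cite{Hof} and of Christ and Rubio
de Francia \cite{CR}.

In the $m$-linear theory, $m\ge2$, one starts from a mean-zero function
$\Omega$ on $\mathbb S^{mn-1}$ and considers, for Schwartz functions
$f_1,\ldots,f_m$ on $\R^n$,
\[
\LL_\Omega(f_1,\ldots,f_m)(x)
=\operatorname{p.v.}\int_{(\R^n)^m}
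\frac{\Omega(\vec y/|\vec y|)}{|\vec y|^{mn}}
\prod_{j=1}^m f_j(x-y_j)\,d\vec y.
\]
The study of these operators goes back to Coifman and Meyer \cite{CM}.
For Lipschitz $\Omega$, the results of Grafakos and Torres \cite{GT}
give strong estimates when all the input exponents lie in $(1,\infty)$,
and weak estimates when some of them equal one. The strong estimates
survive for bounded $\Omega$. This is due to Grafakos, He and Honz\'ik
\cite{GHH} for $m=2$, and to Grafakos, He, Honz\'ik and Park
\cite{GHHP} in general.

The weak estimates do not survive. Grafakos, He and Slav\'ikov\'a
\cite{GHS} found bilinear counterexamples on the line with
$\Omega\in L^s$, for any given finite $s$. Recently Honz\'ik \cite{Hon}
obtained counterexamples with bounded $\Omega$ for all $m$ and $n$. The
purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}[Honz\'ik]\label{thm:main}
For all integers $m\ge2$ and $n\ge1$ there is a mean-zero
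$\Omega\in L^\infty(\mathbb S^{mn-1})$ with the following property. If
\[
p_1=p_2=1,\qquad 1\le p_3,\ldots,p_m\le\infty,\qquad
\frac1q=\sum_{j=1}^m\frac1{p_j},
\]
then there is no constant $C$ such that
\[
\norm{\LL_\Omega(f_1,\ldots,f_m)}_{L^{q,\infty}}
\le C\prod_{j=1}^m\norm{f_j}_{p_j}
\]
for all nonnegative $f_1,\ldots,f_m\in C_c^\infty(\R^n)$. A permutation
of the variables of $\Omega$ moves the two $L^1$ inputs to any other
pair of positions.
\end{theorem}

Here $1/\infty=0$ and
$\norm{F}_{L^{q,\infty}}=\sup_{\lambda>0}\lambda|\{|F|>\lambda\}|^{1/q}$.

The proof in \cite{Hon}, the only earlier one known to us, consists of
a dimension count that settles $n\ge2$, an arithmetic construction for
$m=2$, $n=1$, and a lifting of that construction to higher $m$. We keep
the strategy of the arithmetic part: concentrate two inputs near
interlaced lattices, and make the kernel positive on all their
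interactions, for output points in a periodic set of prescribed density.

There are two simplifications. First, the periodic sets are obtained in
\cite{Hon} from two boxes of prime exponents, which are compared by
iterating a growth inequality for measure-preserving maps. We take
instead two members $U_t$ and $U_{2t}$ of a single explicit family, and
no growth inequality is needed (Section~\ref{sec:overlap}). Second, our
kernel depends on the ratio of just two of the $mn$ coordinates, and
positivity takes care of all the others. This removes the dimension
count, the lifting and the division into cases
(Section~\ref{sec:arithmetic}). No result quoted above is used in the
proof.

\section{An overlap lemma}\label{sec:overlap}

A set $U\subset\R$ is called periodic if $U+1=U$. We identify it with a
subset of $\T=\R/\Z$ and write $|U|_\T=|U\cap[0,1)|$. Also,
$\|x\|_\T=\dist(x,\Z)$.

The next lemma is a variant of \cite[Lemma~2.2]{Hon}. It provides a set
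whose images under many affine maps overlap so heavily that together
they have at most twice its density.

\begin{lemma}\label{lem:sets}
Given an integer $R\ge2$ and $0<r<1$, there are periodic open sets
$J,G\subset\R$ with $|J|_\T=r$ and $|G|_\T\le2r$ such that
\begin{equation}\label{eq:inclusion}
\frac{x-a}{d}\in G\qquad\text{whenever }x\in J,\quad a,d\in\Z,\quad
0<|d|\le R.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the set of positive integers with no prime factor larger
than $R$, and define $\varepsilon>0$ by $R^\varepsilon=2$. Then
\[
Z=\sum_{k\in S}k^{-\varepsilon}
=\prod_{\substack{p\le R\\ p\text{ prime}}}\frac1{1-p^{-\varepsilon}}
<\infty.
\]
For $t\ge0$ consider the periodic open set
\[
U_t=\{x\in\R:\ \|kx\|_\T<tk^{-\varepsilon}\text{ for some }k\in S\}.
\]
Increasing $t$ by $h$ adds density at most $2hk^{-\varepsilon}$ for each
$k$, hence at most $2hZ$ in total. So $|U_t|_\T$ is continuous in $t$.
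Since $U_0=\varnothing$ and $U_1=\R$, we can fix $t$ with $|U_t|_\T=r$.
Put
\[
J=U_t,\qquad G=U_{2t}.
\]

Let $x,a,d$ be as in \eqref{eq:inclusion}, and take $k\in S$ with
$\|kx\|_\T<tk^{-\varepsilon}$. Then $k|d|\in S$ and
$|d|^\varepsilon\le2$, so
\[
\Bigl\|k|d|\,\frac{x-a}{d}\Bigr\|_\T=\|kx\|_\T
<tk^{-\varepsilon}\le2t\,(k|d|)^{-\varepsilon}.
\]
This proves \eqref{eq:inclusion}.

Finally, $J$ is the union of the open intervals $I$ with center $\ell/k$
and radius $tk^{-1-\varepsilon}$, where $\ell\in\Z$ and $k\in S$, and $G$
is the union of their concentric doubles $2I$. As $r<1$, the components
of $J$ are bounded intervals. Each $I$ lies in a component $Q$, and then
$2I\subset2Q$. Summing over the components modulo $1$ gives
$|G|_\T\le\sum|2Q|=2r$.
\end{proof}

\section{Arithmetic construction}\label{sec:arithmetic}

We now prove Theorem~\ref{thm:main}. The first coordinate of a vector
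$v\in\R^n$ is denoted by $v'$, and $\sigma$ is the normalized surface
measure on $\mathbb S^{mn-1}$. Implicit constants depend only on $m$
and $n$.

\subsection{The angular function}

For $\vec y\in(\R^n)^m$ with $y_1'\ne y_2'$, let
\[
u(\vec y)=\frac{y_1'}{y_1'-y_2'}.
\]
The function $u$ is homogeneous of degree zero. The preimage under $u$
of a null set is a null cone, by Fubini's theorem in the coordinates
$y_1'$ and $y_1'-y_2'$. Therefore the image of $\sigma$ under
$u\bmod1$ is a finite, absolutely continuous measure on $\T$, and there
is $0<\eta<1$ such that
\[
\sigma\{\theta:u(\theta)\in U\}\le\tfrac12
\quad\text{for all periodic open $U$ with }|U|_\T\le\eta.
\]

For $i\ge1$ put $r_i=2^{-i-1}\eta$, and choose an integer $N_i$ with
\begin{equation}\label{eq:scales}
r_i^m\log N_i\ge i.
\end{equation}
Let $J_i,G_i$ be the sets given by Lemma~\ref{lem:sets} for $R=6N_i$
and $r=r_i$. The periodic open set $G_*=\bigcup_iG_i$ satisfies
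$|G_*|_\T\le\sum_i2r_i=\eta$. Define
\[
\Gamma=\{\theta\in\mathbb S^{mn-1}:u(\theta)\in G_*\},\qquad
\Omega=\mathbf1_\Gamma-\sigma(\Gamma).
\]
Then $\Omega$ has mean zero, $|\Omega|\le1$, and $\Omega\ge1/2$ on
$\Gamma$.

\subsection{The test functions}

Fix $i$ and write $N=N_i$. Choose a compact set
$E\subset J_i\cap[0,N]$ with $|E|\ge r_iN/2$. Let $A$ and $B$ be the
sets of even and of odd integers in $[-3N,3N]$. By
\eqref{eq:inclusion}, the open set
\[
\Bigl\{(\xi,a,b)\in\R^3:\ a\ne b,\ \frac{\xi-a}{b-a}\in G_*\Bigr\}
\]
contains the compact set $E\times A\times B$. Hence there is
$0<\delta<1/4$ such that
\begin{equation}\label{eq:stable}
\frac{\xi-a}{b-a}\in G_*\quad\text{if }\xi\in E,\quad
\dist(a,A)\le\delta,\quad\dist(b,B)\le\delta.
\end{equation}

Let $\varphi\ge0$ be a smooth function on $\R$ with period $2$ and mean
value $1$ that vanishes outside $2\Z+[-\delta,\delta]$. Let
$\chi\in C_c^\infty((-3N,3N)^n)$ satisfy $0\le\chi\le1$ and $\chi=1$ on
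$[-2N,2N]^n$. Set
\[
f_1(s)=\varphi(s')\chi(s),\qquad f_2(s)=\varphi(s'-1)\chi(s),\qquad
f_j=\chi\quad(3\le j\le m).
\]
Since $p_1=p_2=1$ and $\varphi$ has mean value $1$, we have
$\norm{f_j}_{p_j}\le(6N)^{n/p_j}$ for every $j$. Thus
\begin{equation}\label{eq:norms}
\prod_{j=1}^m\norm{f_j}_{p_j}\le(6N)^{n/q}.
\end{equation}
If $x\in[0,N]^n$ and $1\le\rho\le N$, then $\chi=1$ on the cube
$x+[-\rho,\rho]^n$. The integral of $\varphi$ over any interval of
length $2\rho$ is at least $2\lfloor\rho\rfloor\ge\rho$, so
\begin{equation}\label{eq:mass}
\int_{[-\rho,\rho]^n}f_j(x-y)\,dy\ge\rho^n,\qquad j=1,\ldots,m.
\end{equation}

\subsection{The logarithmic estimate}

Let $x$ belong to $X=E\times[0,N]^{n-1}$ (so $X=E$ if $n=1$). Suppose
that $\prod_jf_j(x-y_j)\ne0$. Then $a=x'-y_1'$ is within $\delta$ of
$A$, and $b=x'-y_2'$ is within $\delta$ of $B$. In particular
$|y_1'-y_2'|\ge1/2$, so the integral defining
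$\LL_\Omega(f_1,\ldots,f_m)(x)$ stays away from the origin and converges
absolutely. Moreover, $u(\vec y)=(x'-a)/(b-a)$ lies in $G_*$ by
\eqref{eq:stable}, so $\Omega(\vec y/|\vec y|)\ge1/2$.

For $\vec y\ne0$, with $|\vec y|_\infty$ denoting the maximum norm on
$\R^{mn}$,
\[
|\vec y|^{-mn}\gtrsim|\vec y|_\infty^{-mn}
=mn\int_0^\infty\mathbf1_{\{|\vec y|_\infty\le\rho\}}
\frac{d\rho}{\rho^{mn+1}}.
\]
We keep only the range $1\le\rho\le N$. Tonelli's theorem and
\eqref{eq:mass} then give, for all $x\in X$,
\begin{align*}
\LL_\Omega(f_1,\ldots,f_m)(x)
&\gtrsim\int_1^N\prod_{j=1}^m
\Bigl(\int_{[-\rho,\rho]^n}f_j(x-y)\,dy\Bigr)\frac{d\rho}{\rho^{mn+1}}\\
&\ge\int_1^N\frac{d\rho}{\rho}=\log N.
\end{align*}
Now $|X|\ge r_iN^n/2$ and $1/q\le m$. By \eqref{eq:norms} and
\eqref{eq:scales},
\[
\frac{\norm{\LL_\Omega(f_1,\ldots,f_m)}_{L^{q,\infty}}}
{\prod_{j=1}^m\norm{f_j}_{p_j}}
\gtrsim\Bigl(\frac{r_i}{2\cdot6^n}\Bigr)^{1/q}\log N_i
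\gtrsim r_i^m\log N_i\ge i.
\]
Since $i$ is arbitrary and $\Omega$ does not depend on it, the weak
estimate fails. Permuting the variables $y_1,\ldots,y_m$ in $\Omega$
preserves boundedness and mean zero and permutes the inputs of
$\LL_\Omega$, which gives the last assertion of
Theorem~\ref{thm:main}.\hfill$\square$

\section{Notes}

The coordinate $u$, the interlaced lattices, the role of the sets $J$
and $G$, the doubling of components, and the union over summable
densities $r_i$ all come from \cite{Hon}.

The family $U_t$ is suggested by a simple balance. With $\varepsilon=0$
it would be exactly invariant under the maps $x\mapsto(x-a)/d$, but it
would have full density for every $t>0$. Any $\varepsilon>0$ makes the
total length of its intervals in a period finite, and costs only a
factor $R^\varepsilon$ in $t$. Summing $k^{-\varepsilon}$ over integers
without large prime factors by an Euler product is Rankin's trick
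\cite{Ra}. The fact that such affine maps only change the constant in an
approximation inequality is familiar from the zero-one laws of Cassels
\cite{Ca} and Gallagher \cite{Ga}. Related almost invariant sets for the
maps $x\mapsto dx$ on $\T$ appear in Marstrand's counterexample to
Khinchin's conjecture \cite{Ma} and in the Rokhlin lemma of Avila and
Candela \cite{AC}.

Both questions raised at the end of \cite{Hon} have since been taken up.
For bounded $\Omega$ and exactly one input exponent equal to one, the
preprint of Cen \cite{Ce} establishes the weak estimate when $n=1$ and
leaves $n\ge2$ open. Alves and Grafakos \cite{AG} show that the
bilinear Hilbert transform is not of restricted weak type $(1,1,1/2)$.

\end{document}
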